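\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\crefname{observation}{Observation}{Observations}

\newcommand{\cd}{\mathsf{CD}}
\newcommand{\nocd}{\mathsf{No}\text{-}\mathsf{CD}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ID}{\operatorname{ID}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\bag}{\operatorname{bag}}
\newcommand{\tO}{\tilde{O}}

\title{Tight Energy Bounds for Diameter and Minimum Cut Computation in Minor-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
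We study how many rounds a device in a multi-hop radio network must stay awake to compute the diameter $D$ or the size of a minimum cut. Chang solved both problems in bounded-genus graphs with $\tO(n^{1.5})$ time and $\tO(\sqrt n)$ energy. We compute the diameter of these graphs in $\tO(n)$ time and $\tO(\min\{D,\sqrt n\})$ energy, and we prove that both bounds are optimal in the worst case, up to polylogarithmic factors. The algorithm extends to the graphs excluding any fixed minor $H$. If $H$ has vertex cover number $k+1\ge2$, it approximates the diameter with relative error $\epsilon\ge0$ in $\tO(n)$ time and $\tO(\min\{n^{1/k},D,1/\epsilon\}^{k-1})$ energy. A matching lower bound holds whenever $H$ has minimum degree at least three. In all minor-free classes, and again in $\tO(n)$ time, we also compute the exact global minimum cut size with $\poly\log n$ energy and a $(1\pm\epsilon)$-approximate $s$--$t$ minimum cut size with $\tO(\min\{n,\epsilon^{-2}\})$ energy, which is nearly optimal. The algorithms share a decomposition of logarithmic depth in which each vertex collects information from only a constant number of groups of components.
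\end{abstract}

\section{Introduction}

A multi-hop \emph{radio network}~\cite{CK85} is a connected graph $G=(V,E)$ whose vertices are devices and whose edges join the devices that can hear each other. We use the same version of the model as Chang~\cite{Chang}. At the outset, a device knows $n=|V|$ and the maximum degree $\Delta$, but it does not know its neighbors.

Computation runs in synchronous rounds from a common starting time. In a round, a device transmits, listens, or is idle. A listener obtains a message exactly when one of its neighbors transmits and the others do not. In the $\cd$ model, a listener can tell whether a failed reception is due to silence or to a collision. In the $\nocd$ model it cannot. Transmitting and idle devices get no feedback. Neither message size nor local computation is restricted, and our algorithms use this freedom.

Devices have private random bits. The phrase \emph{with high probability} (w.h.p.) means with probability $1-n^{-C}$ for a constant $C$ of our choice. Random $O(\log n)$-bit strings serve as identifiers $\ID(v)$, which are distinct w.h.p.

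\paragraph{Complexity measures.}
The \emph{time} of an algorithm is its number of rounds. Its \emph{energy} is the largest number of rounds in which a single device transmits or listens. Our algorithms are Monte Carlo: w.h.p., every device outputs a correct answer within the stated bounds. Any given energy bound can be enforced in the worst case by switching off the devices that reach it. We write $\tO(\cdot)$ and $\tilde\Theta(\cdot)$ to hide $\poly\log n$ factors, and $D$ for the diameter of $G$.

\subsection{Prior work}

Polylogarithmic energy suffices in arbitrary radio networks for broadcasting~\cite{CDHHLP}, breadth-first search~\cite{DH22}, and maximal matching~\cite{DGHP}. The diameter is harder. Chang, Dani, Hayes, and Pettie~\cite{CDHP} showed that it requires nearly linear energy, even in graphs of arboricity $O(\log n)$. They also gave a nearly $3/2$-approximation, which costs $\tO(\sqrt n)$ energy when combined with~\cite{DH22}.

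The closest work to ours is that of Chang~\cite{Chang}. For bounded-genus graphs, he computed the exact diameter and the exact global minimum cut size in $\tO(n^{1.5})$ time and $\tO(\sqrt n)$ energy, and a $(1\pm\epsilon)$-approximate $s$--$t$ minimum cut size with $\tO(\sqrt n+\epsilon^{-O(1)})$ energy. He also proved that the exact $s$--$t$ minimum cut size needs $\Omega(n)$ energy in planar graphs. His algorithms delete the vertices of degree at least $\sqrt n$ and use Euler's formula to show that few of the remaining components have three or more deleted neighbors. As he notes, this fails already for $K_5$-minor-free graphs.

Recently, Chang and Guan~\cite{CG26} showed how to aggregate values from all devices in $\tO(n)$ time and $\tO(\Delta^\ast)$ energy, where $\Delta^\ast$ is the least maximum degree of a spanning tree. Planar graphs can have $\Delta^\ast=\Theta(n)$, so this does not improve the worst-case energy bounds of~\cite{Chang}. We know of no earlier improvement of those bounds, no sublinear energy bound for the exact diameter of general minor-free graphs, and no polynomial lower bound for the diameter of planar graphs in this model.

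\subsection{Our contribution}

We improve all three algorithms of~\cite{Chang}, extend them to every class with an excluded minor, and prove lower bounds.

\paragraph{Minor-free graphs.}
A graph is \emph{$H$-minor-free} if $H$ cannot be obtained from a subgraph of it by contracting edges. The graph $H$ is fixed and known to the devices, and hidden constants and exponents of logarithms may depend on it. The parameter that matters is the vertex cover number $\tau(H)$. Graphs of genus at most $g$ exclude $K_{3,4g+3}$ as a minor by Euler's formula (see~\cite[Lemma 3.1]{Chang}), so for them we can take $\tau(H)=3$.

\paragraph{Diameter.}
Call $\tilde D$ an \emph{$\epsilon$-estimate} of the diameter if $(1-\epsilon)D\le\tilde D\le D$. We allow $\epsilon=0$, which is the exact problem, and then read $1/\epsilon$ as $\infty$.

\begin{restatable}{theorem}{thmdiam}\label{thm:diam}
Let $\tau(H)=k+1\ge2$ and $0\le\epsilon<1$. In $H$-minor-free graphs, an $\epsilon$-estimate of the diameter can be computed w.h.p.\ in $\nocd$ using $\tO(n)$ time and
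\[\tO\big(\min\{n^{1/k},\,D,\,1/\epsilon\}^{k-1}\big)\]
energy. In particular, the exact diameter of a bounded-genus graph can be computed using $\tO(n)$ time and $\tO(\min\{\sqrt n,D\})$ energy.
\end{restatable}

No prior knowledge of $D$ is needed. For bounded-genus graphs, the theorem saves a factor $\sqrt n$ in time over~\cite{Chang}. It also makes the energy polylogarithmic if $D$ or $1/\epsilon$ is polylogarithmic.

The time for the exact problem is nearly optimal, since the middle vertex of a path needs $\Omega(n)$ rounds to rule out that the network is a cycle. The energy is nearly optimal as well. Let $\mathcal G_k$ consist of the graphs obtained from some $K_{k,m}$ by subdividing edges and attaching pendant trees.

\begin{restatable}{theorem}{thmdiamlb}\label{thm:diam-lb}
Fix $k\ge2$, and suppose that $R=\min\{n^{1/k},D,1/\epsilon\}$ exceeds a sufficiently large constant. An algorithm in $\cd$ that computes an $\epsilon$-estimate of the diameter with probability at least $2/3$, on all $n$-vertex graphs in $\mathcal G_k$ of diameter at most $D$, needs $\Omega(R^{k-1})$ energy. These graphs are $H$-minor-free for every $H$ with minimum degree at least three and $\tau(H)=k+1$.
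\end{restatable}

The graphs in $\mathcal G_2$ are planar. Thus, as a function of $n$ alone, the energy bound of~\cite{Chang} for the exact diameter cannot be improved by more than a polylogarithmic factor. The graphs in $\mathcal G_k$ have treewidth at most $k$, and graphs of treewidth at most $k$ exclude $K_{k+2}$. \Cref{tab:classes} lists the resulting bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}\hline
\textbf{Graph class}&$k$&\textbf{Energy}\\\hline
Outerplanar&$1$&$\poly\log n$\\
Planar or bounded genus&$2$&$\tilde\Theta(n^{1/2})$\\
$K_5$-minor-free&$3$&$\tilde\Theta(n^{2/3})$\\
$K_r$-minor-free, $r\ge4$&$r-2$&$\tilde\Theta(n^{1-1/(r-2)})$\\
Treewidth at most $w$, $w\ge2$&$w$&$\tilde\Theta(n^{1-1/w})$\\\hline
\end{tabular}
\caption{Energy for the exact diameter. All upper bounds hold with $\tO(n)$ time.}\label{tab:classes}
\end{table}

From~\cite{Chang} we take the ideas of grouping components by their neighborhoods and of keeping two extremal components for each difference of distances. We replace the single degree threshold by $O(\log n)$ rounds of peeling. A vertex is peeled once it sees only $O(1)$ unpeeled neighbors and only $O(1)$ \emph{groups} of peeled components, however large its degree is. The resulting hierarchy costs polylogarithmic energy to build. The only expensive step is to select components from a group, and a group with many members has a boundary of small diameter, which limits how many are needed. A scheduling lemma lets us run all selections in time proportional to their total length, which is $\tO(n)$.

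\paragraph{Minimum cut.}
For the cut problems, the hierarchy removes the $\sqrt n$ term from the energy altogether.

\begin{restatable}{theorem}{thmcut}\label{thm:cut}
For every fixed $H$, the exact global minimum cut size of an $H$-minor-free graph can be computed w.h.p.\ in $\nocd$ using $\tO(n)$ time and $\poly\log n$ energy.
\end{restatable}

\begin{restatable}{theorem}{thmst}\label{thm:st}
For every fixed $H$ and all $0<\epsilon<1$, a $(1\pm\epsilon)$-approximation of the $s$--$t$ minimum cut size of an $H$-minor-free graph can be computed w.h.p.\ in $\nocd$ using $\tO(n)$ time and $\tO(\min\{n,\epsilon^{-2}\})$ energy.
\end{restatable}

The last theorem extends the lower bound of~\cite{Chang} from exact to approximate computation.

\begin{restatable}{theorem}{thmstlb}\label{thm:st-lb}
Let $n\ge202$ and $0<\epsilon\le1/100$. An algorithm in $\cd$ that computes a $(1\pm\epsilon)$-approximation of the $s$--$t$ minimum cut size with probability at least $2/3$, on all $n$-vertex planar bipartite graphs, needs $\Omega(\min\{n,\epsilon^{-2}\})$ energy.
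\end{restatable}

\subsection{Additional related work}

Our peeling process is in the spirit of tree contraction~\cite{MR85} and of the decomposition of sparse graphs by Barenboim and Elkin~\cite{BE10}. Its analysis uses a bound on the number of distinct neighborhoods that is known from kernelization~\cite{Gaj,Kim}. Classifying vertices by differences of distances to a separator is an established tool for diameter computation~\cite{CK09,LP19}, and tables of terminal cut values are a standard way to summarize a subgraph~\cite{HKNR}. We estimate sums by the method of Cohen~\cite{Cohen}.

For $k=2$, the graphs behind \cref{thm:diam-lb} are unweighted relatives of the diamond gadget that Abboud, Cohen-Addad, and Klein~\cite{ACK} used for weighted planar diameter in $\mathsf{CONGEST}$. Dufoulon, Pandurangan, and Robinson~\cite{DPR} recently proved energy lower bounds for the diameter of general graphs with $O(\log n)$-bit messages. Both of these arguments rest on limited bandwidth, while ours rests on collisions. A nearly quadratic dependence on $1/\epsilon$, similar to that in \cref{thm:st-lb}, is known for the time to count RFID tags~\cite{CZY}.

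\section{Tools}\label{sec:tools}

This section collects the communication routines we need. They all work in $\nocd$ and succeed w.h.p. We invoke them polynomially many times, so we may assume that every invocation succeeds.

\begin{lemma}[{\cite{CDHHLP}; see also \cite[Lemmas 2.1 and 2.2]{Chang}}]\label{lem:bc}
Electing a leader, and broadcasting a message from one vertex to all vertices, can each be done in $\tO(n)$ time and $\poly\log n$ energy.
\end{lemma}

Each of our algorithms begins by having a leader broadcast $\poly(n)$ random bits. From then on, all vertices share an independent random string for every $O(\log n)$-bit name.

\subsection{Communication via independent jobs}

A \emph{job} is a radio protocol with a set of participants and an $O(\log n)$-bit name. A participant knows that it takes part and knows the name, but it need not know the other participants. In the \emph{isolated execution} of a job, all other vertices are idle. We require that all participants stop after the same round of this execution. The number of rounds is the \emph{length} of the job, and it need not be known beforehand. A vertex may take part in several jobs.

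\begin{lemma}\label{lem:jobs}
Consider jobs with distinct names whose lengths sum to at most a globally known number $\Lambda\le\poly(n)$. Their isolated executions can all be simulated in $O(\Lambda\log^2n)$ time. Each vertex spends $O(\log n)$ times its total energy in the isolated executions.
\end{lemma}
\begin{proof}
Fix the random bits used inside the jobs. At most $\Lambda/r$ jobs have an $r$th round. For $r=1,\ldots,\Lambda$, we simulate the $r$th round of these jobs using $\Theta(\log n)$ blocks of $\lceil4\Lambda/r\rceil$ rounds. Summing over $r$ gives the time bound.

In each block, each running job picks a uniformly random round, using the shared string of its name. In that round its participants perform their $r$th action. A vertex with conflicting instructions follows one of them, and it records silence for the other jobs. After the last block, a listener adopts the outcome that it recorded most often for the job.

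Suppose that the first $r-1$ rounds were simulated correctly, and fix a running job. In each block, independently and with probability at least $3/4$, no other job picks the same round. In that case every listener of the job records its outcome in the isolated execution. By a Chernoff bound, this happens in a majority of the blocks w.h.p. Each action is repeated once per block, which gives the energy bound.
\end{proof}

\subsection{Communication within a neighborhood}

The next two lemmas are variations on the decay protocol~\cite{BGI}. They are proved in \cref{app:decay}.

\begin{lemma}\label{lem:discover}
Let $q$ be a constant, and suppose that every vertex knows whether it belongs to a set $X$. In $O(\log^2n)$ time, every $v\in X$ can learn the identifiers of at least $\min\{q,|N(v)\cap X|\}$ of its neighbors in $X$.
\end{lemma}

A \emph{star} consists of a center $v$ and a set of $m$ neighbors of $v$, called leaves. Each leaf holds a \emph{record}. The leaves know that they belong to the star, but $v$ knows neither the leaves nor $m$. A \emph{key} is a real-valued function of a record. The \emph{two best} leaves for a key are the $\min\{2,m\}$ leaves with the largest values, where ties are broken by identifiers.

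\begin{lemma}\label{lem:star}
Suppose that the center of a star chooses a budget $q\ge1$. The center and the leaves can perform the following jobs.
\begin{description}
\item[Listing.] The center learns $q$ distinct records, or all distinct records if there are fewer. The length is $O(q\log^2n)$.
\item[Selection.] Suppose that $m\ge1$ and that the center chooses at most $q$ keys. For each key, it learns the records of the two best leaves. It also learns whether $m\le q$, and if so it learns the records of all leaves. The length is $O(\min\{m,q\}\log^3n)$.
\end{description}
\end{lemma}

\subsection{Communication via a bounded-degree subgraph}

To \emph{gossip} in a subgraph $K$ is to let each vertex of $K$ learn the messages of all vertices in its component of $K$. The following lemma is close to the aggregation result of~\cite{CG26}, and it uses the same Bor\r{u}vka-style merging. With long messages and \cref{lem:jobs}, it has a short proof.

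\begin{lemma}\label{lem:gossip}
Let $K$ be a subgraph of $G$ of maximum degree $O(1)$ in which every vertex knows its neighbors. Gossiping in $K$ takes $\tO(n)$ time and $\poly\log n$ energy.
\end{lemma}
\begin{proof}
We maintain a partition of $K$ into connected clusters, starting from singletons. Each vertex knows the members of its cluster, their messages, and their incident edges in $K$.

An \emph{exchange} consists of two applications of \cref{lem:jobs}. In the first, each edge of $K$ is a two-round job in which the endpoints swap everything they know. In the second, each cluster is a job in which a token travels twice around the Euler tour of a canonical spanning tree of the cluster. The token first collects and then distributes the knowledge of the members. The members know the tour, so they wake up only to receive and forward the token. In both applications the total length is $O(n)$ and each vertex acts $O(1)$ times. After $j$ exchanges, a cluster knows all clusters within distance $j$ of it in the cluster graph.

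In a phase, every cluster tosses a coin using shared randomness. A tails cluster that is adjacent in $K$ to a heads cluster joins the one containing the smallest identifier. Three exchanges suffice for every vertex to learn its new cluster. A cluster that is not yet a component of $K$ joins another with probability at least $1/4$. Hence a phase multiplies the expected number of such clusters by at most $3/4$, and w.h.p.\ none is left after $O(\log n)$ phases.
\end{proof}

\section{Graph partitioning}\label{sec:partition}

In this section we define the hierarchy used by all our algorithms and show how to communicate along it. Let $G$ be $H$-minor-free with $\tau(H)=k+1\ge2$. For \cref{thm:cut,thm:st}, the last condition can be arranged by replacing $H$ with a larger clique. By a theorem of Mader~\cite{Mader}, there is an integer $\delta=\delta(H)\ge1$ such that every simple minor $M$ of $G$ has at most $\delta|V(M)|$ edges.

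The \emph{boundary} $N(S)$ of a vertex set $S$ is the set of vertices outside $S$ with a neighbor in $S$. As in~\cite{Chang}, $G^+[S]$ denotes the graph on $S\cup N(S)$ formed by the edges with an endpoint in $S$. The next lemma is known in essence~\cite{Gaj,Kim}, and we include a proof for completeness.

\begin{lemma}\label{lem:boundaries}
Let $\emptyset\ne X\subseteq V$, and let $\mathcal B$ be the set of distinct boundaries of components of $G-X$. Then $\sum_{B\in\mathcal B}|B|\le c_1|X|$, where $c_1=\delta(1+\delta+4^\delta)$.
\end{lemma}
\begin{proof}
Choose one component for each $B\in\mathcal B$. Start with the edgeless graph $M$ on $X$ and go through $\mathcal B$. Whenever $B$ contains two vertices that are not yet adjacent in $M$, join one such pair. Each edge of $M$ is realized by a path through its own component, so $M$ is a minor of $G$. Hence at most $\delta|X|$ sets add an edge.

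Every other set is a nonempty clique of the final graph $M$. Each subgraph of $M$ has a vertex of degree at most $2\delta$, and this vertex lies in at most $4^\delta$ of its cliques. Removing such vertices one by one shows that $M$ has at most $4^\delta|X|$ nonempty cliques. Thus $|\mathcal B|\le(\delta+4^\delta)|X|$.

Finally, contracting the chosen components shows that the incidence graph of $X$ and $\mathcal B$ is a minor of $G$. It therefore has at most $\delta(|X|+|\mathcal B|)$ edges.
\end{proof}

\paragraph{Levels.}
Set $c=2(2\delta+c_1)$ and $X_0=V$. Given $X_i$, let $\mathcal B_i$ be the set of distinct boundaries of components of $G-X_i$. The \emph{load} of $v\in X_i$ is
\[|N(v)\cap X_i|+|\{B\in\mathcal B_i:v\in B\}|.\]
Let $L_i$ be the set of vertices of $X_i$ with load at most $c$, and let $X_{i+1}=X_i\setminus L_i$. By \cref{lem:boundaries}, the loads sum to at most $c|X_i|/2$, so $|X_{i+1}|\le|X_i|/2$. Hence $X_h=\emptyset$ for $h=\lfloor\log_2n\rfloor+1$.

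A vertex $v\in L_i$ has \emph{level} $i$. Its \emph{upper neighbors} are the vertices of $N(v)\cap X_i$, and there are at most $c$ of them.

\paragraph{Pieces and bundles.}
A \emph{piece} of level $i$ is a component $S$ of $G-X_{i+1}$ that meets $L_i$. A component that misses $L_i$ is already a component of $G-X_i$. By induction, every component of $G-X_i$ is a piece of level less than $i$. We associate the following objects with a piece $S$ of level $i$.
\begin{description}
\item[Core and bag.] We set $\core(S)=S\cap L_i$ and $\bag(S)=\core(S)\cup N(S)$. We write $E_S$ for the set of edges between core vertices and their upper neighbors.
\item[Children.] The children of $S$ are the components of $G-X_i$ contained in $S$.
\item[Bundles.] The children with a common boundary $B$ form the bundle $C(B)$. We write $m_B=|C(B)|$.
\end{description}
The pieces form a tree whose root is $V$, the only piece with an empty boundary. The boundary $B$ of a child of $S$ meets $\core(S)$, because $S$ is connected. It follows that $C(B)$ contains \emph{every} component of $G-X_i$ with boundary $B$.

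\begin{observation}\label{obs:structure}
Let $S$ be a piece, and let $\beta=|V(H)|+|E(H)|$.
\begin{enumerate}
\item Every child $T$ has $N(T)\subseteq\bag(S)$, and the edges of $E_S$ have both ends in $\bag(S)$.
\item The edge set of $G^+[S]$ is the disjoint union of $E_S$ and the edge sets of $G^+[T]$ over the children $T$.
\item Every bundle with $|B|>k$ has $m_B<\beta$.
\end{enumerate}
\end{observation}
\begin{proof}
If $S$ has level $i$, then $\bag(S)=(S\cup N(S))\cap X_i$, and distinct children are nonadjacent. This gives the first two statements. If the third fails, then contracting the members of $C(B)$ yields a $K_{k+1,\beta}$ minor. But subdividing the edges inside a minimum vertex cover turns $H$ into a subgraph of $K_{k+1,\beta}$, so $H$ would be a minor of $G$.
\end{proof}

\subsection{Constructing the hierarchy}

A piece cannot afford to hear from all its vertices, so a sparse subgraph acts on its behalf. A \emph{skeleton} of $S$ is a connected subgraph $K_S$ of $G[S]$ that has maximum degree at most $c$, contains $\core(S)$, and contains a neighbor of every vertex of $N(S)$. We say that \emph{$S$ knows} something if all vertices of $K_S$ know it. We let $\ID(S)$ be the smallest identifier in $K_S$.

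For $u\in N(S)$, the \emph{port} $p(S,u)$ is the vertex of $K_S$ with the smallest identifier among those adjacent to $u$. Since $u$ is an upper neighbor of $p(S,u)$, a vertex is a port of $S$ for at most $c$ vertices $u$.

\begin{lemma}\label{lem:build}
Using $\tO(n)$ time and $\poly\log n$ energy, we can construct skeletons such that every piece $S$ knows $K_S$, $\core(S)$, $N(S)$, $E_S$, its ports, the boundaries of its bundles, and the level of its parent, if any.
\end{lemma}
\begin{proof}
We run phases $i=0,\ldots,h-1$ and maintain the following invariant. Before phase $i$, every vertex knows whether it is in $X_i$. If it is not, it knows its level, its upper neighbors, and whether it is in the skeleton of a component of $G-X_i$. Every such component $T$ has a skeleton and knows $K_T$, $N(T)$, and its ports.

During the phase, the vertices of $X_i$ can \emph{announce} messages as follows. Each $u\in X_i$ runs a one-round job in which it transmits, and all vertices that know $u$ as an upper neighbor listen. The components of $G-X_i$ then gossip in their skeletons. Afterwards, each component $T$ knows the messages of all vertices of $N(T)$. The phase has four steps.

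\begin{description}
\item[Step 1: finding $L_i$.] Apply \cref{lem:discover} to $X_i$ with $q=c+1$. Next, each $v\in X_i$ is the center of a star whose leaves are the ports $p(T,v)$ of the components $T$ adjacent to it. The record of $p(T,v)$ is $N(T)$. The star runs a listing job with budget $c+1$. Now $v$ knows whether its load is at most $c$. If so, it knows all its upper neighbors and all sets of $\mathcal B_i$ that contain it.

\item[Step 2: announcing $L_i$.] Each $v\in X_i$ announces whether it is in $L_i$, and if so, a numbered list of the sets of $\mathcal B_i$ containing it. Each vertex of $L_i$ thereby learns its neighbors in $L_i$, and each component $T$ learns $N(T)\cap L_i$. If this set is empty, then $T$ is also a component of $G-X_{i+1}$ and keeps its skeleton. Otherwise its parent has level $i$.

\item[Step 3: choosing representatives.] For each $v\in L_i$ and each $B$ in its list, form the star with center $v$ and leaves $p(T,v)$ for $T\in C(B)$. Its name is $\ID(v)$ together with the position of $B$ in the list. By a selection job with budget one, $v$ finds the member $T_B\in C(B)$ with the largest identifier. All vertices of $B\cap L_i$ find the same member. They announce the result, so each child learns whether it was chosen.

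\item[Step 4: forming skeletons.] For a piece $S$ of level $i$, let $K_S$ consist of $G[\core(S)]$ and, for each bundle $C(B)$, the skeleton of $T_B$ and the edges $\{v,p(T_B,v)\}$ for $v\in B\cap L_i$. Both endpoints of each of these edges know it. The new skeletons gossip. Each vertex contributes its level, its upper neighbors, and its skeleton edges, and core vertices add their lists from Step 2.
\end{description}

We check that $K_S$ is a skeleton. Consider a path in $G[S]$ between two core vertices. Whenever it passes through a member of $C(B)$, it enters and leaves at vertices of $B\cap L_i$, so it can be rerouted through the skeleton of $T_B$. Each of these skeletons is attached to the core, so $K_S$ is connected. A vertex of $N(S)$ is adjacent to the core or lies in the boundary $B$ of a bundle. In the latter case it has a neighbor in the skeleton of $T_B$. Finally, let $v$ have level $j$. A skeleton edge at $v$ either leads to an upper neighbor or is one of the edges $\{v,p(T_B,v)\}$ added in phase $j$. The degree of $v$ is therefore at most its load in phase $j$, which is at most $c$.

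The set $\bag(S)$ is the union of the core, the upper neighbors of the core, and the boundaries of the bundles. Hence the gossip gives $S$ the required information and restores the invariant.

A phase uses $O(1)$ applications of \cref{lem:jobs,lem:discover,lem:gossip}. The jobs described above have polylogarithmic length, and each vertex takes part in $O(1)$ of them. Since there are $h=O(\log n)$ phases, the bounds follow.
\end{proof}

\subsection{Communication between pieces}

The rest of our algorithms use the hierarchy through two operations.

\begin{lemma}\label{lem:updown}
For every $i$, all pieces of level $i$ can simultaneously perform either of the following operations in $\tO(n)$ time.
\begin{description}
\item[Down.] The piece sends one message to all its children. The energy is $\poly\log n$.
\item[Up.] Each child knows a record. For each bundle $C(B)$, the piece chooses a budget $q_B\ge1$ and at most $q_B$ keys. For each key, it learns the records of the two best members of $C(B)$. If $m_B\le q_B$, it learns this fact and the records of all members. The energy is $\tO(\max_B\min\{m_B,q_B\})$.
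\end{description}
\end{lemma}
\begin{proof}
For Down, the core vertices announce the message as in the proof of \cref{lem:build}. Every child has a neighbor in $L_i$, and all such neighbors lie in the core of its parent.

For Up, let $v$ be the vertex of $B\cap L_i$ with the smallest identifier. Both the piece and the members of $C(B)$ know $v$. We run a selection job on the star that was formed for $v$ and $B$ in Step 3, and then gossip the results in the skeleton of the piece. The children are disjoint, so $\sum_Bm_B\le n$, and the jobs have total length $O(n\log^3n)$. A vertex is the center of at most $c$ of these stars and a leaf of at most one. The claim follows from \cref{lem:jobs,lem:star,lem:gossip}.
\end{proof}

An \emph{upward pass} applies Up to all levels in increasing order. A \emph{downward pass} applies Down to all levels in decreasing order. Each takes $\tO(n)$ time. By \cref{obs:structure}(3), a bundle with $|B|>k$ has $\min\{m_B,q_B\}=O(1)$ whatever its budget is. Only the bundles with $|B|\le k$ therefore matter for the energy.

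\section{Diameter}\label{sec:diam}

In this section we prove \cref{thm:diam}. First, every piece learns the distances between the vertices of its bag. Then every piece chooses a set of \emph{witnesses} that can stand in for its other vertices as endpoints of a long shortest path. The order matters: once the true distances between its boundary vertices are known, a piece need not prepare for all their possible values.

Distances without a subscript refer to $G$, and $\diam(Y)=\max_{x,y\in Y}\dist(x,y)$. For a piece $T$, we have
\begin{equation}\label{eq:sep}
\dist(x,y)=\min_{u\in N(T)}\big(\dist(x,u)+\dist(u,y)\big)\qquad\text{for all }x\in T,\ y\notin T.
\end{equation}

\subsection{Learning the distances in each bag}

\begin{lemma}\label{lem:bagdist}
Using $\tO(n)$ time and $\poly\log n$ energy, every piece $S$ can learn $\dist(u,v)$ for all $u,v\in\bag(S)$.
\end{lemma}
\begin{proof}
Let $W_S$ be the following weighted multigraph on $\bag(S)$. It contains the edges of $E_S$ with weight one. For each bundle $C(B)$ and all distinct $u,v\in B$, it contains an edge $\{u,v\}$ of weight $\min_{T\in C(B)}\dist_{G^+[T]}(u,v)$.

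Each weight is the length of a path in $G^+[S]$. Conversely, by \cref{obs:structure}, a path in $G^+[S]$ between bag vertices splits into edges of $E_S$ and paths through single children. Thus $W_S$ and $G^+[S]$ give the same distances on $\bag(S)$.

We compute these graphs in an upward pass. The record of $T$ lists the values $\dist_{G^+[T]}(u,v)$ for $u,v\in N(T)$, which $T$ obtains from $W_T$. The parent uses the key $-\dist_{G^+[T]}(u,v)$ for each pair $u,v\in B$. For $|B|\le k$ this is a constant number of keys.

A downward pass now gives the distances in $G$. The root already knows them, as $G^+[V]=G$. Any other piece $S$ receives the distances on $N(S)$ from its parent, whose bag contains $N(S)$. It adds to $W_S$ an edge of weight $\dist(u,v)$ for each pair $u,v\in N(S)$. A path in $G$ between vertices of $\bag(S)$ splits into paths in $G^+[S]$ and paths that avoid $S$ and have both ends in $N(S)$. Hence the distances in the augmented graph are those of $G$.
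\end{proof}

\subsection{Selecting witnesses}

Let $\gamma=\epsilon D/(2h)$. This number appears only in the analysis. In one more upward pass, each piece $S$ learns a nonempty set $Y_S\subseteq S$ of witnesses and all distances on $Y_S\cup N(S)$. These data form its record. If $S$ has level $i$, the following statements will hold.
\begin{description}
\item[(W1)] For each $x\in S$, some $x'\in Y_S$ satisfies $\dist(x',z)\ge\dist(x,z)-i\gamma$ for all $z\notin S$.
\item[(W2)] $\diam(Y_S)\ge\diam(S)-2i\gamma$.
\end{description}

\paragraph{Keys for a bundle.}
Consider a bundle $C(B)$ of $S$, and write $B=\{u_1,\ldots,u_b\}$ in order of identifiers. By \cref{lem:bagdist}, $S$ knows
\[\sigma_B=\diam(B)\qquad\text{and}\qquad\rho_B=1+\left\lfloor\frac{\epsilon\sigma_B}{2h}\right\rfloor.\]
Note that $\rho_B-1\le\gamma$. The \emph{pattern} of a vertex $x$ is the vector
\[\left(\left\lfloor\frac{\dist(x,u_j)-\dist(x,u_1)}{\rho_B}\right\rfloor\right)_{j=2}^{b}.\]
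The numerators lie in $[-\sigma_B,\sigma_B]$, so there are at most $(2\sigma_B/\rho_B+2)^{b-1}$ possible patterns. We use the following keys for a member $T\in C(B)$, and we let $q_B$ be their number.
\begin{itemize}
\item One key is $\diam(Y_T)$.
\item For each possible pattern, one key is the maximum of $\dist(x,u_1)$ over the vertices $x\in Y_T$ with that pattern. Its value is $-1$ if there is no such vertex.
\end{itemize}

\paragraph{The set $Y_S$.}
A child is \emph{selected} if it is one of the two best members of its bundle for some key. We define
\[Y_S=\core(S)\cup\bigcup_{T\text{ selected}}Y_T.\]
The piece $S$ can compute all distances on $Y_S\cup N(S)$. It knows those within $\bag(S)$, and it receives those within $Y_T\cup N(T)$ for each selected child $T$. One application of \eqref{eq:sep} gives the distances from $Y_T$ to the bag. A second gives the distances between witnesses of different children.

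\begin{lemma}\label{lem:replace}
Let $S$ have level $i$, and suppose that its children satisfy (W1). Let $T$ be a child, $x\in T$, and $y\in V\setminus T$. There are a selected child $T'$ with $y\notin T'$ and a vertex $x'\in Y_{T'}$ such that
\[\dist(x',z)\ge\dist(x,z)-i\gamma\qquad\text{for all }z\notin T'.\]
\end{lemma}
\begin{proof}
The level of $T$ is at most $i-1$. By (W1), some $x_0\in Y_T$ satisfies $\dist(x_0,z)\ge\dist(x,z)-(i-1)\gamma$ for all $z\notin T$. If $T$ is selected, take $T'=T$ and $x'=x_0$.

Otherwise, let $B=N(T)$, and consider the key for the pattern of $x_0$. Its two best members differ from $T$, and their values are at least $\dist(x_0,u_1)$. They are disjoint, so one of them, say $T'$, does not contain $y$. Thus some $x'\in Y_{T'}$ has the same pattern as $x_0$ and satisfies $\dist(x',u_1)\ge\dist(x_0,u_1)$. Equality of the patterns gives
\[\dist(x',u)-\dist(x',u_1)\ge\dist(x_0,u)-\dist(x_0,u_1)-(\rho_B-1)\]
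for every $u\in B$. Consequently,
\[\dist(x',u)\ge\dist(x_0,u)-\gamma\ge\dist(x,u)-i\gamma.\]
Now let $z\notin T'$. By \eqref{eq:sep}, there is $u\in B$ with
\[\dist(x',z)=\dist(x',u)+\dist(u,z)\ge\dist(x,u)+\dist(u,z)-i\gamma\ge\dist(x,z)-i\gamma.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:witness}
Every piece satisfies (W1) and (W2).
\end{lemma}
\begin{proof}
We use induction on the level $i$. A piece without children has $Y_S=S$, which covers $i=0$. For (W1), take $x'=x$ if $x$ is in the core. Otherwise apply \cref{lem:replace} with any core vertex as $y$.

For (W2), choose $x,y\in S$ with $\dist(x,y)=\diam(S)$.

\paragraph{Case 1: a child $T$ contains both $x$ and $y$.}
A best member $T'$ of its bundle for the key $\diam(Y_T)$ is selected. By induction,
\[\diam(Y_S)\ge\diam(Y_{T'})\ge\diam(Y_T)\ge\dist(x,y)-2(i-1)\gamma.\]

\paragraph{Case 2: no child contains both $x$ and $y$.}
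If $x$ is in the core, let $x'=x$. Otherwise obtain $x'$ from \cref{lem:replace}. In both cases $x'\in Y_S$, no child contains both $x'$ and $y$, and $\dist(x',y)\ge\dist(x,y)-i\gamma$. The same argument for the pair $(y,x')$ gives $y'\in Y_S$ with $\dist(x',y')\ge\dist(x,y)-2i\gamma$.
\end{proof}

It remains to bound the cost of the pass.

\begin{lemma}\label{lem:cost}
Every bundle satisfies $\min\{m_B,q_B\}=O\big(\min\{n^{1/k},D,h/\epsilon\}^{k-1}\big)$.
\end{lemma}
\begin{proof}
By \cref{obs:structure}(3), we may assume that $|B|\le k$. Some member of $C(B)$ has at most $n/m_B$ vertices, and any two vertices of $B$ are joined by a path through that member. Hence $\sigma_B\le n/m_B+1\le2n/m_B$. We also have $\sigma_B\le D$ and $\sigma_B/\rho_B\le2h/\epsilon$. Therefore
\[q_B\le1+(2\sigma_B/\rho_B+2)^{k-1}=O\big(\min\{n/m_B,D,h/\epsilon\}^{k-1}\big).\]
The claim follows because either $m_B\le(n^{1/k})^{k-1}$ or $n/m_B\le n^{1/k}$.
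\end{proof}

\thmdiam*
\begin{proof}
Apply \cref{lem:build,lem:bagdist} and select the witnesses. The root computes $\tilde D=\diam(Y_V)$, and the vertex of its skeleton with the smallest identifier broadcasts this value by \cref{lem:bc}. By \cref{lem:witness},
\[D\ge\tilde D\ge D-2h\gamma=(1-\epsilon)D.\]
The time and energy bounds follow from \cref{lem:updown,lem:cost}. For bounded-genus graphs, take $k=2$ and $\epsilon=0$.
\end{proof}

\section{Minimum cut}\label{sec:cut}

In this section we prove \cref{thm:cut,thm:st} with a single dynamic program. For an edge set or a graph $J$, let $\partial_J(Z)$ be the number of edges of $J$ with exactly one endpoint in $Z$.

In the $s$--$t$ problem, the two terminals first broadcast their identifiers. We call a vertex set $Z$ \emph{legal on} a set $W$ if $s\notin W\setminus Z$ and $t\notin W\cap Z$. In the global problem, every set is legal. For a piece $S$, $A\subseteq N(S)$, and $U\subseteq\bag(S)$, define
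\begin{align*}
f_S(A)&=\min\{\partial_{G^+[S]}(Z):Z\subseteq S\cup N(S),\ Z\cap N(S)=A,\ Z\text{ legal on }S\},\\
g_S(U)&=\partial_{E_S}(U)+\sum_{\text{bundles }C(B)\text{ of }S}\ \sum_{T\in C(B)}f_T(U\cap B).
\end{align*}

\begin{observation}\label{obs:dp}
The value $g_S(U)$ is the minimum of $\partial_{G^+[S]}(Z)$ over the sets $Z\subseteq S\cup N(S)$ that satisfy $Z\cap\bag(S)=U$ and are legal on every child. Consequently,
\[f_S(A)=\min\{g_S(U):U\subseteq\bag(S),\ U\cap N(S)=A,\ U\text{ legal on }\core(S)\}.\]
\end{observation}
\begin{proof}
By \cref{obs:structure}, $\partial_{G^+[S]}(Z)=\partial_{E_S}(U)+\sum_T\partial_{G^+[T]}(Z)$. Once $U$ is fixed, the term for a child $T$ depends only on $Z\cap T$. The terms can thus be minimized separately.
\end{proof}

A piece needs only the sum of the functions $f_T$ over each bundle. We estimate these sums using exponential random variables, following Cohen~\cite{Cohen}.

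\begin{lemma}\label{lem:tables}
Let $0<\epsilon<1$. Using $\tO(n)$ time and $\tO(\min\{n,\epsilon^{-2}\})$ energy, every piece $S$ can learn functions $\tilde f_S$ and $\tilde g_S$ that are within a factor $1\pm\epsilon$ of $f_S$ and $g_S$ at every argument.
\end{lemma}
\begin{proof}
Let $\eta=\epsilon/(2h)$ and $r=\Theta(\eta^{-2}\log n)$. We perform an upward pass. The record of $T$ consists of $\tilde f_T$ and fresh independent exponential variables $\xi_{T,1},\ldots,\xi_{T,r}$ of rate one. One vertex of $K_T$ draws these variables and shares them by gossip.

For each bundle $C(B)$ and each $A\subseteq B$, the parent estimates $w=\sum_{T\in C(B)}\tilde f_T(A)$. If $|B|>k$, it uses budget $\beta$, receives all records, and computes $w$ exactly. Otherwise it uses the keys $\tilde f_T(A)/\xi_{T,j}$ for $A\subseteq B$ and $1\le j\le r$. There are at most $2^kr$ keys, and $m_B\le n$, so \cref{lem:updown} gives the claimed cost.

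Fix $A$, and let $M_j$ be the largest value of the $j$th key. If $w=0$, then every $M_j$ is zero, and the estimate is zero. Otherwise $1/M_j$ is a minimum of independent exponential variables whose rates sum to $w$. The numbers $w/M_j$ are therefore independent exponential variables of rate one. By a Chernoff bound, their average lies in $[e^{-\eta/2},e^{\eta/2}]$ with probability $1-2e^{-\Omega(\eta^2r)}$. Hence $r/\sum_j(1/M_j)$ is within a factor $e^{\pm\eta}$ of $w$, even if the variables are rounded by factors of $e^{\pm\eta/2}$ to make the messages finite. There are $O(n)$ such estimates in total, so w.h.p.\ all are accurate.

The parent substitutes the estimates into the definition of $g_S$ to get $\tilde g_S$, and it obtains $\tilde f_S$ from the formula in \cref{obs:dp}. Sums and minima of nonnegative numbers preserve multiplicative error bounds. By induction, the error at level $i$ is at most a factor $e^{\pm i\eta}$. Finally, $1-\epsilon\le e^{-h\eta}$ and $e^{h\eta}\le1+\epsilon$.
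\end{proof}

\subsection{Global minimum cut}

Here every set is legal. For a piece $S$, let
\[\mu_S=\min\{g_S(U):\emptyset\ne U\subseteq\core(S),\ U\ne\bag(S)\},\]
where the minimum of the empty set is $\infty$.

\begin{lemma}\label{lem:global}
The global minimum cut size $\lambda$ of $G$ equals $\min_S\mu_S$.
\end{lemma}
\begin{proof}
Let $U$ be as in the definition of $\mu_S$. By \cref{obs:dp}, $g_S(U)=\partial_{G^+[S]}(Z)$ for some $Z\subseteq S$ with $Z\cap\bag(S)=U$. Then $\emptyset\ne Z\ne V$, and all edges leaving $Z$ belong to $G^+[S]$. Hence $\mu_S\ge\lambda$.

Conversely, let $(Z,V\setminus Z)$ be a minimum cut. Every edge lies in some $E_S$, so some bag meets both sides of the cut. Choose such a piece $S$ closest to the root. Its boundary is empty or lies in the bag of its parent, so it lies on one side. After exchanging the sides if necessary, we have $Z\cap N(S)=\emptyset$. The set $U=Z\cap\bag(S)$ then occurs in the definition of $\mu_S$, and $g_S(U)\le\partial_G(Z)=\lambda$.
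\end{proof}

\thmcut*
\begin{proof}
Since $G$ has a vertex of degree at most $2\delta$, we have $\lambda\le2\delta$. Apply \cref{lem:tables} with $\epsilon=1/(5\delta)$, so that each piece obtains an estimate of $\mu_S$. In a further upward pass, the record of a piece is the smallest estimate in its subtree, and the only key is the negative of the record. By \cref{lem:global}, the root learns a number within $2/5$ of $\lambda$. It rounds this number to the nearest integer and broadcasts the result.
\end{proof}

\subsection{Approximate \texorpdfstring{$s$--$t$}{s-t} minimum cut}

\thmst*
\begin{proof}
With legality defined by $s$ and $t$, the $s$--$t$ minimum cut size is $f_V(\emptyset)$. The root learns $\tilde f_V(\emptyset)$ by \cref{lem:tables} and broadcasts it.
\end{proof}

\section{Lower bounds}\label{sec:lb}

In this section we prove \cref{thm:diam-lb,thm:st-lb}. The lower bounds of~\cite{Chang,CDHP} exploit the fact that a listener learns little about its neighbors in one round. We express this fact as a simulation by decision trees, which loses no logarithmic factor.

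A \emph{hub family} is a family of graphs $G_z$ with a common vertex set and a common maximum degree. The vertices are divided into $k$ hubs $u_1,\ldots,u_k$, some leaves attached to $u_1$, and disjoint \emph{gadgets}. No edge joins two gadgets, and the edges incident to hubs are fixed. The input $z$ gives each gadget a bit, which determines the edges inside that gadget.

The gadgets are grouped into \emph{cells}, and a \emph{probe} reveals the bits of one cell. A distribution of inputs is \emph{balanced} if the cells are independent and each individual bit is uniform.

\begin{lemma}\label{lem:probe}
Consider an algorithm in $\cd$ with energy at most $\mathcal E$ on a hub family. For every choice of its random bits, there is a decision tree that probes cells and, on every input $z$, returns the output of $u_1$ in $G_z$. Under any balanced distribution, the tree makes at most $4k\mathcal E$ probes in expectation.
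\end{lemma}
\begin{proof}
The tree simulates the algorithm round by round. It maintains the true states of the hubs and the leaves. It also maintains two copies of each gadget, one for each value of the bit, and exposes both to the true transmissions of the hubs. A gadget has no outside neighbors other than hubs, so the copy with the correct bit is always in the true state.

The only missing information is the feedback of a listening hub. To find it, we scan the neighbors of the hub in a fixed order, stopping as soon as two transmitters have been found. The action of a neighbor is known unless its cell is unprobed. In that case we skip the neighbor if it transmits in neither copy, and otherwise we probe the cell. The scan determines whether the hub hears silence, a collision, or a message, and in the last case it determines the message.

Call a probe successful if the neighbor that caused it turns out to transmit. Under a balanced distribution, the relevant bit is uniform given all earlier answers. Each probe is thus successful with conditional probability at least $1/2$. There are at most $k\mathcal E$ scans, each with at most two successful probes. Hence the expected number of probes is at most $4k\mathcal E$.
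\end{proof}

\thmdiamlb*
\begin{proof}
Set
\[q=\left\lfloor\min\left\{\Big(\frac{n}{9k^2}\Big)^{1/k},\ \frac{D}{12k},\ \frac1{13k\epsilon}\right\}\right\rfloor,\qquad\ell=2kq,\qquad m=q^{k-1}.\]
By assumption, $q\ge2$ and $q=\Omega(R)$. Let $P$ be the set of the $m$ vectors $a\in\mathbb Z^k$ with $a_1,\ldots,a_{k-1}\in\{1,\ldots,q\}$ and $\sum_ja_j=0$. The sets $P$ and $-P$ are disjoint, and all coordinates have absolute value less than $\ell/2$.

\paragraph{The graphs.}
There is one gadget for each $a\in P\cup(-P)$. It has a center $v_a$, which is joined to each hub $u_j$ by a path of length $\ell+a_j$, called a \emph{leg}. A further path of length $2\ell-1$ hangs from $v_a$. One more vertex, the \emph{tip}, is attached to the far end of this path if the bit of the gadget is $1$, and to $v_a$ if it is $0$. The gadgets of $a$ and $-a$ form a cell.

A gadget has at most $(k+2)\ell$ vertices. The hubs and gadgets together have at most $k+4k(k+2)q^k\le9k^2q^k\le n$ vertices. We attach leaves to $u_1$ until there are exactly $n$. The degree of $u_1$ is at least $2m\ge k+2$, so it is the maximum degree for every input. We have defined a hub family contained in $\mathcal G_k$.

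\paragraph{The diameter.}
A path between distinct centers $v_a$ and $v_b$ consists of an even number of legs. With four or more legs, it is longer than $2\ell$. The two-leg path through $u_j$ has length $2\ell+a_j+b_j$. Since $\sum_j(a_j+b_j)=0$, we get
\[\dist(v_a,v_b)=2\ell+\min_j(a_j+b_j)\le2\ell,\]
with equality if and only if $b=-a$.

The tip of a gadget with bit $1$ is at distance $2\ell$ from its center, and every path from it to another gadget passes through that center. Every other vertex is within distance $2\ell-1$ of some center. Hence the diameter is $6\ell$ if some cell has bits $(1,1)$, and it is at most $6\ell-1$ otherwise. We have $6\ell\le D$ and $6\ell\epsilon<1$. An $\epsilon$-estimate therefore exceeds $6\ell-1$ exactly when some cell has bits $(1,1)$.

\paragraph{The energy.}
Draw $z$ by giving each cell the bits $(0,1)$ or $(1,0)$, uniformly and independently. This distribution is balanced. Obtain $z'$ by changing a uniformly random cell to $(1,1)$, and run the algorithm on $G_z$ and $G_{z'}$ with the same random bits. With probability at least $1/3$, both runs are correct. The two outputs then differ, so the tree of \cref{lem:probe} must probe the changed cell on input $z$. That cell is independent of $z$ and of the random bits, so it is probed with probability at most $4k\mathcal E/m$. We conclude that $\mathcal E\ge m/(12k)=\Omega(R^{k-1})$.

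\paragraph{The excluded minor.}
Suppose that $H$ has minimum degree at least three and is a minor of a graph in $\mathcal G_k$. A vertex of degree at most two cannot form a branch set on its own. We can thus remove the pendant trees and undo the subdivisions without losing the minor. So $H$ is a minor of a complete bipartite graph with a side of size $k$. Taking minors does not increase the vertex cover number, and hence $\tau(H)\le k$.
\end{proof}

\thmstlb*
\begin{proof}
Let $m=\lfloor\min\{(n-2)/2,\epsilon^{-2}/100\}\rfloor$, so that $m\ge100$. The hubs are $u_1=s$ and $u_2=t$, and they are adjacent. For $1\le i\le m$, the $i$th gadget consists of a neighbor $a_i$ of $s$ and a neighbor $b_i$ of $t$. The edge $\{a_i,b_i\}$ is present if and only if $z_i=1$. Each gadget is a cell, and the remaining vertices are leaves at $s$. This is a hub family of planar bipartite graphs, and the $s$--$t$ minimum cut size is $1+\sum_iz_i$.

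Let $z$ be uniform, and suppose that $\mathcal E\le m/160$. The tree of \cref{lem:probe} makes at most $m/20$ probes in expectation. With probability at least $0.9$, it leaves at least $m/2$ cells unprobed. Condition on the random bits and on such a sequence of answers. The output is now fixed, while the unprobed bits are still uniform and independent.

A sum of $r$ such bits takes any given value with probability at most $1/\sqrt r$. A fixed output is a valid approximation for at most $2\epsilon(m+1)+1$ of the possible cut sizes. Since $\epsilon\sqrt m\le1/10$ and $m\ge100$, the success probability is at most
\[0.1+\big(2\epsilon(m+1)+1\big)\sqrt{2/m}\le0.1+0.29+0.15<2/3.\]
This contradiction shows that $\mathcal E>m/160$.
\end{proof}

\appendix

\section{Algorithms for communication within a neighborhood}\label{app:decay}

Both proofs use the following form of the decay protocol~\cite{BGI}. A \emph{sweep} has stages $j=1,\ldots,\lceil\log_2n\rceil+1$, each with $\Theta(\log n)$ rounds. In a round of stage $j$, every sender transmits independently with probability $2^{-j}$. Receivers listen whenever they do not transmit.

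Suppose that a receiver $v$ has $d\ge1$ senders among its neighbors. In one of the stages, the probability $p=2^{-j}$ satisfies $1/(4d)<p\le1/(2d)$. In each round of that stage, $v$ hears any specified one of these senders with probability at least
\begin{equation}\label{eq:decay}
p(1-p)^d\ge p(1-dp)\ge\frac1{8d}.
\end{equation}

\begin{proof}[Proof of \cref{lem:discover}]
Run a sweep in which every vertex of $X$ is both a sender and a receiver, and the messages are the identifiers. Let $d=|N(v)\cap X|$. Suppose that $v$ has so far heard $a<\min\{q,d\}$ distinct neighbors. By \eqref{eq:decay}, in a round of the appropriate stage it hears a new one with probability at least
\[\frac{d-a}{8d}\ge\frac1{8(a+1)}\ge\frac1{8q}.\]
Since $q$ is constant, $\Theta(\log n)$ rounds suffice w.h.p.
\end{proof}

\begin{proof}[Proof of \cref{lem:star}]
Both jobs are sequences of \emph{polls}. In a poll, the center transmits a condition and all leaves listen. The leaves that satisfy the condition then send their identifiers and records in a sweep, and the center keeps the first message it hears. By \eqref{eq:decay}, w.h.p.\ it hears a message whenever some leaf qualifies. By symmetry, the sender of that message is uniform among the qualifying leaves. A poll takes $O(\log^2n)$ rounds. The center ends the job by transmitting a stop signal in place of a condition, so all participants stop together.

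For listing, the center polls up to $q$ times for a record that it has not seen. It stops early if a poll gets no answer.

For selection, the center first polls up to $q+1$ times for a leaf that it has not heard. If $m\le q$, then poll $m+1$ gets no answer. The center then has all records and stops.

Otherwise $m>q$, and the center treats the keys one at a time. It repeatedly polls for a leaf that beats the best leaf found so far, until it gets no answer. With probability at least $1/2$, a poll reduces the number of better leaves by at least half. Hence $O(\log n)$ polls find the best leaf w.h.p. Repeating the search with that leaf excluded finds the second best. In both cases the total number of polls is $O(\min\{m,q\}\log n)$.
\end{proof}

\end{document}
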